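# Perturbation theory to all orders for the one-dimensional optical polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak-coupling series of the one-dimensional optical polaron is studied at arbitrary momentum below the phonon emission threshold. Every term is reduced to a finite sum without integrals, whose cost grows exponentially rather than factorially with the order. The ground-state energy is extended to the tenth order of the perturbation theory, and the effective mass is found in closed form to the eighth order. Near the threshold the radius of convergence and the large-order behavior of the series are determined rigorously. The radius is shown to be finite at almost every momentum.

## I. Introduction

An electron coupled to dispersionless phonons on a line is the simplest model of a polaron in a quantum wire. It is also a test case for modern numerical methods [1], for which the weak-coupling coefficients serve as reference values.

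The perturbation theory (PT) for this model was developed in Refs. [2,3]. The highest orders are due to Khomyakov [4], who evaluated the diagrams by residues. He obtained the energy to the eighth order ($\alpha^4$) and the mass to the sixth order ($\alpha^3$), and from four coefficients he estimated the radius of convergence at rest as $R\sim5$. For the bulk polaron the energy is known numerically to $\alpha^5$ [5] and the mass to $\alpha^4$ [6]. Analytic perturbation theory shows that such series have a nonzero radius [6], but its value has been estimated only by extrapolation. The dispersion near the emission threshold has been bounded variationally with a few phonons [7].

In this paper all integrations are carried out in every order. This gives the $\alpha^5$ term of the energy, Eq. (15), and the $\alpha^4$ term of the mass, Eqs. (16) and (17). For a polaron moving near the threshold we locate the singularity that limits the full series, Eqs. (19) and (20). All arithmetic was done by hand, and the intermediate values are tabulated.

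Section II develops the technique. Section III treats the energy, the mass and the radius of convergence.

## II. The cut technique for the polaron problem in the weak coupling limit

We use the units and the coupling constant of Ref. [4]. After the Lee–Low–Pines transformation and a rescaling of all momenta by $\sqrt2$, the Hamiltonian at total momentum $P=\sqrt2\,p$ is

$$H=\Big(p-\int k\,a_k^+a_k\,dk\Big)^2+\int a_k^+a_k\,dk+\sqrt{\frac{\alpha}{\pi}}\int(a_k^++a_k)\,dk. \tag{1}$$

The emission threshold is $p^2=1$. Eliminating the states with phonons shows that, for $p^2<1$, the perturbative energy is the root $z=E(p,\alpha)$ of

$$z=p^2-S(p,z),\qquad S=\sum_{n\ge1}\alpha^nS_n. \tag{2}$$

Here $S_n$ is the sum of the $n$-phonon diagrams with no intermediate vacuum state. Lagrange inversion gives

$$E=p^2-\sum_{n\ge1}\lambda_n\alpha^n,\qquad \sum_{n\ge1}\lambda_n\alpha^n=\sum_{r\ge1}\frac{(-\partial_z)^{r-1}S^r}{r!}\bigg|_{z=p^2}. \tag{3}$$

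### A. Integration of the diagrams

Number the vertices $1,\dots,2n$. Let $h_j\ge1$ be the number of phonons between vertices $j$ and $j+1$; we call it the height of that electron line. The sequence $h=h_1\dots h_{2n-1}$ is a Dyck path, a classification also used in Refs. [8,9]. A diagram consists of a path and a pairing of each emission $u$ with a later absorption $d$.

A line of height $h$ carries the factor $1/(q^2+\mu_h^2)$, where $\mu_h=\sqrt{h-z}$. In coordinate space it becomes $e^{-\mu_h|x|}/2\mu_h$. Integration over a phonon momentum puts both vertices of that phonon at one point. Thus

$$S_n=2^n\sum_{\rm diagrams}\int dy_2\cdots dy_n\;e^{ip(x_1-x_{2n})}\prod_{j=1}^{2n-1}\frac{e^{-\mu_{h_j}|x_{j+1}-x_j|}}{2\mu_{h_j}}, \tag{4}$$

where $y_1=0,y_2,\dots,y_n$ are the phonon positions and $x_j$ is the position of vertex $j$.

Divide the integral according to the order of the $y_i$ on the line. This is the usual device of time-ordered perturbation theory, applied to the space coordinate. Let $X$ be the set of vertices to the left of a gap of length $\ell$. The integrand depends on $\ell$ as $e^{-w(X)\ell}$, where

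$$w(X)=\sum_{j:\ \text{exactly one of }j,\,j+1\text{ is in }X}\mu_{h_j}\;+\;ip\,(\mathbf 1_{1\in X}-\mathbf 1_{2n\in X}). \tag{5}$$

Each of the $n-1$ gaps therefore gives a factor $1/w(X)$.

This factor does not depend on the pairing. A pairing together with a spatial order is simply a sequence of disjoint pairs $u<d$. All of them can therefore be summed at once by the recursion

$$\Phi(\emptyset)=1,\qquad \Phi(X)=\frac1{w(X)}\sum_{u,d\in X,\ u<d}\Phi(X\setminus\{u,d\}). \tag{6}$$

With $\Omega=\{1,\dots,2n\}$ we obtain

$$S_n=2^{1-n}\sum_h\frac{Q_h}{\mu_{h_1}\cdots\mu_{h_{2n-1}}},\qquad Q_h=\sum_{u<d}\Phi(\Omega\setminus\{u,d\}). \tag{7}$$

There are at most $4^{n-1}$ paths and $4^n$ sets $X$. Equation (7) thus takes $O(n^216^n)$ arithmetic operations, whereas there are at least $n!$ diagrams. Since $\partial_z\mu_h=-1/2\mu_h$, it also shows that the $\alpha^n$ coefficients of the energy at rest and of the mass belong to $\mathbb Q(\sqrt2,\dots,\sqrt n)$.

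### B. A bound on all orders

Replace each line in (4) by $h^{-1/2}e^{-\eta\sqrt h|x|}$ with $\eta>0$, and drop the phase. Then

$$\text{sum of all $n$-phonon integrals}\le(8\sqrt2/\eta)^{n-1}. \tag{8}$$

To see this, integrate over the phonons in the reverse order of emission. A line of height $h$ entering an emission gives $2/\eta h$. A line entering an absorption is at most $h^{-1/2}$, and there are $h$ choices of the absorbed phonon. Match each step $h\to h+1$ with a step $h+1\to h$. Every phonon after the first then contributes at most $2\sqrt{h+1}/\eta h\le2\sqrt2/\eta$, and summing over paths proves (8).

The distance $|x_1-x_{2n}|$ does not exceed the total length of the lines. So for small complex $\alpha$ the function $S$ is analytic and $O(\alpha)$, uniformly in any region where ${\rm Re}\,\mu_h\ge\eta\sqrt h+|{\rm Im}\,p|$ for all $h$. By the implicit function theorem, $E(p,\alpha)$ is jointly analytic near every point $(p_0,0)$ with $-1<p_0<1$. It is even in $p$.

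### C. Summation near the threshold

As $z\to1$ this bound fails, but only for the lines of height one. We sum these lines exactly. The separation of the one-phonon sector into a diagonal part and a kernel is known from spectral studies at weak coupling [10–12]. Here it has to be continued analytically around the threshold.

Put $\gamma=1/10$, and take $|z-1|\le1/4$ and $|{\rm Im}\,p|\le\gamma$. Then ${\rm Re}\,\mu_h\ge0.6\sqrt h$ for $h\ge2$. The lines of height one divide a diagram into blocks. We call a block *direct* if the incoming phonon survives it, and an *exchange* block otherwise.

**Direct blocks.** At electron momentum $q$ they sum to $S(q,z-1)$. A chain of them gives the dressed line

$$G(r)=\int\frac{dq}{2\pi}\,\frac{e^{iqr}}{q^2+1-z-S(q,z-1)}.$$

Introduce a variable $\kappa$, with $|\kappa|\le\gamma/2$, by

$$z=1+E(i\kappa,\alpha)=1-\kappa^2-\frac{\alpha}{\sqrt{1+\kappa^2}}+O(\alpha^2). \tag{9}$$

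By (2), the denominator in $G$ vanishes at $q=\pm i\kappa$. It equals $(q^2+\kappa^2)/Z(q)$, where

$$\frac1{Z(q)}=1-\frac{S(q,z-1)-S(i\kappa,z-1)}{q^2+\kappa^2}.$$

Since $S$ is even in $q$, the quotient is analytic for $|{\rm Im}\,q|\le\gamma$, and by the maximum principle it is $O(\alpha)$ there. Put $\rho=Z(i\kappa)=1+O(\alpha)$. In the same way, $[Z(q)-\rho]/(q^2+\kappa^2)$ is analytic and is $O(\alpha/(1+|q|^2))$. For ${\rm Re}\,\kappa>0$ we get

$$G(r)=\frac{\rho}{2\kappa}+g(r),\qquad g(r)=\rho\,\frac{e^{-\kappa|r|}-1}{2\kappa}+O(\alpha), \tag{10}$$

with a remainder uniform in $r$. The function $g$ is analytic in $(\kappa,\alpha)$ in a full neighborhood of zero. It satisfies $|g(r)|\le{\rm const}\cdot e^{\gamma|r|}$ and $g(0)=O(\alpha)$.

**Exchange blocks.** Such a block takes the electron from $x$ to $x'$ and replaces a phonon at $y$ by one at $y'$. It carries the part $e^{ip(y-y')}$ of the phase in (4). The sum of these blocks is a complex measure $K(dr,dr')$ in the variables $r=x-y$ and $r'=x'-y'$.

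The electron visits all four points inside the block. Hence $|r|$, $|r'|$ and $|y-y'|$ are at most the total length $\Lambda$ of its lines, and

$$e^{\gamma|r|+\gamma|r'|}\,|e^{ip(y-y')}|\le e^{-\gamma|r|-\gamma|r'|}\,e^{5\gamma\Lambda}.$$

The first factor on the right acts as two lines of height one, which close the block into a diagram. The second is absorbed by the inner lines, because $0.6\sqrt h-5\gamma\ge\gamma\sqrt h$. Equation (8) with $\eta=\gamma$ now gives

$$\iint e^{\gamma|r|+\gamma|r'|}\,|K(dr,dr')|=O(\alpha).$$

**The full sum.** Convolution with $g$ maps measures with $\int e^{\gamma|r|}|d\nu|<\infty$ boundedly to continuous functions with $\sup e^{-\gamma|r|}|f|<\infty$. The kernel $K$ maps back with norm $O(\alpha)$. Therefore $(1-Kg)^{-1}$ and $(1-gK)^{-1}$ are analytic for small $\kappa$ and $\alpha$.

Let $\delta_0$ be the unit mass at $r=0$ and let $1$ be the constant function. All diagrams together give $S=2\alpha\langle\delta_0|G(1-KG)^{-1}|\delta_0\rangle$. The first term in (10) has rank one, so

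$$S=2\alpha A+\frac{\alpha\rho B}{\kappa-\rho C/2},$$

with the analytic functions

$$\begin{aligned}
A&=\langle\delta_0|g(1-Kg)^{-1}|\delta_0\rangle=O(\alpha),\\
B&=\langle\delta_0|(1-gK)^{-1}|1\rangle\,\langle1|(1-Kg)^{-1}|\delta_0\rangle=1+O(\alpha),\\
C&=\langle1|(1-Kg)^{-1}K|1\rangle=\frac{2\alpha}{p^2+2-z}+O(\alpha^2).
\end{aligned}$$

The leading term of $C$ comes from the exchange block with a single line of height two.

Put $\delta=1-p^2$. Equation (2) becomes $F(\kappa,\alpha,\delta)=0$, where

$$\begin{aligned}F&=(z-p^2+2\alpha A)(\kappa-\rho C/2)+\alpha\rho B\\
&=\kappa(\delta-\kappa^2)+\alpha\Big[1-\frac{\kappa}{\sqrt{1+\kappa^2}}-\frac{\delta-\kappa^2}{2-\delta+\kappa^2}\Big]+O(\alpha^2).\end{aligned} \tag{11}$$

The function $F$ is analytic in all three variables near the origin. For fixed small $\delta>0$, $\kappa$ near $\sqrt\delta$ and sufficiently small $\alpha$, the rearrangements above converge absolutely by (8). The PT series therefore corresponds to the root with $\kappa=\sqrt\delta$ at $\alpha=0$.

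## III. Results

### A. Ground-state energy and effective mass

Write $t=p^2$ and $D=\partial_z+\partial_t$, and abbreviate $[a,b,c,d]=a+b\sqrt2+c\sqrt3+d\sqrt6$. Let $\xi_1,\dots,\xi_6$ be the reciprocals of

$$2\mu_1,\quad2\mu_2,\quad2\mu_1+2\mu_2,\quad\mu_1+2\mu_2+\mu_3,\quad2\mu_1+\mu_2+ip,\quad\mu_1+\mu_2+\mu_3+ip.$$

Equation (7) gives $S_1=(1-z)^{-1/2}$ and

$$\begin{aligned}
Q_{121}&=2\,{\rm Re}(\xi_1+\xi_5),\qquad Q_{12121}=2\,{\rm Re}\{3\xi_1^2+\xi_5(4\xi_1+2\xi_3+3\xi_5)\},\\
Q_{12321}&=2\,{\rm Re}\{(\xi_4+\xi_5+\xi_6)^2+\xi_1(\xi_2+\xi_3+2\xi_4)+\xi_2(\xi_3+2\xi_5)+2\xi_3\xi_6\}.
\end{aligned}$$

The expansions needed at $t=0$ are

$$\begin{aligned}
S_2&=\tfrac{3\sqrt2-2}{4}+\tfrac{25\sqrt2-20}{16}z+\tfrac{329\sqrt2-304}{128}z^2+\tfrac{2013\sqrt2-2080}{512}z^3+\dots,\\
\partial_tS_2&=\tfrac{7-5\sqrt2}{4}+\tfrac{128-91\sqrt2}{16}z+\tfrac{3112-2207\sqrt2}{128}z^2+\dots,\\
S_3&=\tfrac{[138,-96,57,-29]}{48}+\tfrac{[1008,-684,-786,941]}{576}z+\tfrac{[47124,-33408,-4632,9163]}{4608}z^2+\dots,\\
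\partial_tS_3&=-\tfrac{[498,-450,-83,117]}{96}-\tfrac{[51822,-42354,-1006,4083]}{1152}z+\dots
\end{aligned} \tag{12}$$

For $n=4$ and $n=5$ we run the recursion from both ends of the line. Then $\Phi$ is needed only on sets $L$ of two emissions and two absorptions.

For $n=4$, cutting at the middle gap and using reflection gives

$$Q_h=2\sum_{L\ni1}V(L),\qquad V(L)={\rm Re}\big\{w(L)\,\Phi(L)\,\overline{\Phi(\Omega\setminus L)}\big\}. \tag{13}$$

For example, for $h=1234321$ and $L=\{1,2,7,8\}$,

$$V=\frac{\xi_1+\xi_3+2\,{\rm Re}\,\xi_5}{2\mu_2}\Big(\frac2{\mu_2+2\mu_3+\mu_4}+\frac1{2\mu_2+2\mu_3}+\frac1{2\mu_3}\Big).$$

All nonzero terms are listed in Table I. At $z=t=0$ they give

$$S_4=0.7797647,\qquad DS_4=2.7915875,\qquad\partial_zS_4=2.8824235.$$

For $n=5$ and $p=0$, the two leftmost and the two rightmost phonons account for all four gaps. Hence

$$Q_h=\sum_{L,L'}\Phi(L)\Phi(L'). \tag{14}$$

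The sum runs over ordered disjoint pairs for which the remaining emission precedes the remaining absorption. The sums are given in Table II and the values of $\Phi$ in Table III. They yield $S_5=1.0125196$ at $z=0$.

**Energy.** At $p=0$, Eq. (3) gives

$$\begin{aligned}
\lambda_4&=S_4-\partial_z(S_1S_3+\tfrac12S_2^2)+\tfrac12\partial_z^2(S_1^2S_2)-\tfrac1{24}\partial_z^3S_1^4\\
&=0.7797647-2.5585895+2.7803397-1=0.0015149,\\[4pt]
\lambda_5&=S_5-\partial_z(S_1S_4+S_2S_3)+\tfrac12\partial_z^2(S_1^2S_3+S_1S_2^2)-\tfrac16\partial_z^3(S_1^3S_2)+\tfrac1{120}\partial_z^4S_1^5\\
&=1.0125196-4.8287116+8.4253286-6.4135336+1.8046875=0.0002905.
\end{aligned}$$

The first value agrees with Ref. [4], and the second is new. Equations (3), (7) and (14) give $\lambda_5$ exactly as a finite sum, which we have not collected over a common denominator.

The rounding error is easily bounded. The entries of each matrix in Table III sum to less than 17, and each $L$ has at most nine partners. Errors of $10^{-7}$ in the entries thus change $Q_h$ by at most $3.1\times10^{-5}$. The weights of the $Q_h$ in (7) sum to less than $0.076$, so the error in $\lambda_5$ is below $3\times10^{-6}$. The energy to the tenth order is

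$$\boxed{E(0,\alpha)=-\alpha-0.06066017\,\alpha^2-0.00844438\,\alpha^3-0.0015149\,\alpha^4-0.000290(3)\,\alpha^5+O(\alpha^6).} \tag{15}$$

**Mass.** We have $1/m^*=1-\sum\lambda_n'\alpha^n$, where $\lambda_n'=d\lambda_n/dt$ at $t=0$ is obtained by applying $D$ in (3). From (12),

$$\lambda_1'=\tfrac12,\qquad\lambda_2'=\tfrac{5\sqrt2-8}{16},\qquad\lambda_3'=\tfrac{[-2160,1467,-288,239]}{576},$$

$$\lambda_4'=DS_4+\tfrac{[412128,-314631,16296,-13878]}{13824}=-0.0003646.$$

Keeping the radicals in the terms of Table I gives

$$DS_4=\frac{[2545353,1760041,-1565669,-932818]+\Theta}{13824},$$

$$\Theta=\frac{514107\sqrt2-657276}{7^3}+\frac{[-18389757,-39990737,16875065,22175497]}{23^3}.$$

The $\alpha^4$ coefficient of $m^*$ is $\lambda_4'+\lambda_3'+\lambda_2'^2+\frac34\lambda_2'+\frac1{16}$, that is,

$$m_4=\frac{2907477+1479538\sqrt2-1556285\sqrt3-940960\sqrt6+\Theta}{13824}. \tag{16}$$

The mass to the eighth order is therefore

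$$\boxed{m^*=1+0.5\,\alpha+0.19194174\,\alpha^2+0.06910964\,\alpha^3+0.02413033\,\alpha^4+O(\alpha^5).} \tag{17}$$

The terms through $\alpha^3$ coincide with those of Ref. [4].

### B. Radius of convergence

Let $R(P)$ be the radius of convergence of the energy series, and let $\delta=1-P^2/2=\varepsilon^2$ be small and positive.

At the origin $\partial F/\partial\alpha=1$, so Eq. (11) defines $\alpha$ as an analytic function of $\kappa$ and $\delta$. Put $\kappa=\varepsilon s$ and $\alpha=\varepsilon^3a$. Then

$$a(s,\varepsilon)=(s^3-s)\Big[1+\varepsilon s+\tfrac12\varepsilon^2(1+s^2)\Big]+O(\varepsilon^3). \tag{18}$$

This function is analytic for $|s|\le2$ and small $\varepsilon$. The PT series corresponds to the inverse branch $s(a)$ with $s(0)=1$. That branch is real for small real $a$, so $a(s,\varepsilon)$ is real for real arguments.

By Rouché's theorem, Eq. (18) has exactly three roots in $|s|<2$ when $|a|<1$ and $\varepsilon$ is small. There are exactly two critical points in that disk. They are real, nondegenerate, analytic in $\varepsilon$ and close to $\pm1/\sqrt3$. Denote their critical values by $a_\mp$, so that $a_\mp\approx\mp a_0$ with $a_0=2/3^{3/2}$. These are the only possible singularities of $s(a)$ in $|a|<1$.

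As $a$ increases from 0 to 1, our root increases from 1 and remains simple. It is therefore regular at $a_+$, where the other two roots meet. As $a$ decreases from 0, our root reaches the critical point $s_c\approx1/\sqrt3$ at $a=a_-$.

Thus $s(a)$ is analytic in the unit disk cut along $(-1,a_-]$, and it has a square-root branch point at $a_-$. The energy (9) inherits this singularity, because $\partial z/\partial\kappa=-2\kappa[1+O(\alpha)]\ne0$ there. Consequently $R=\varepsilon^3|a_-|$.

At $s=1/\sqrt3$ the right side of (18) is $-a_0(1+\varepsilon/\sqrt3+2\varepsilon^2/3)+O(\varepsilon^3)$. The displacement of the critical point adds $-\varepsilon^2(4s^3-2s)^2/12s=-a_0\varepsilon^2/18$. This proves the following statement.

*There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, the energy has a single singularity on its circle of convergence. It is a square-root branch point at $\alpha=-R(P)$, and*

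$$\boxed{R(P)=\frac{2\,\delta^{3/2}}{3\sqrt3}\Big[1+\sqrt{\frac\delta3}+\frac{13}{18}\,\delta+O(\delta^{3/2})\Big].} \tag{19}$$

*The bracket is a convergent power series in $\sqrt\delta$.*

Near the branch point, to leading order in $\sqrt{1+\alpha/R}$,

$$s-s_c=\Big[\tfrac{\sqrt2}{3}+O(\varepsilon)\Big]\sqrt{1+\alpha/R}.$$

By (9), the coefficient of $\sqrt{1+\alpha/R}$ in $E$ is $-(2/3)^{3/2}\delta\,[1+O(\varepsilon)]$. Darboux's method [13] then gives, at fixed $\delta<\delta_0$ and $n\to\infty$,

$$\lambda_n=(-1)^{n+1}\frac{c(\delta)}{n^{3/2}R^n}\big[1+O(1/n)\big],\qquad c(\delta)=\sqrt{\frac2{27\pi}}\;\delta\,\big[1+O(\sqrt\delta)\big]. \tag{20}$$

Near the threshold the series thus eventually alternates, although all known terms at rest have the same sign.

This result has a consequence for the whole interval $|P|<\sqrt2$. By Section II B, the $\lambda_n(p)$ are analytic in one connected complex neighborhood of $(-1,1)$. The subharmonic functions $n^{-1}\ln|\lambda_n(p)|$ are locally uniformly bounded above there, and their upper limit is $-\ln R$.

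By the Brelot–Cartan theorem, such an upper limit agrees with a subharmonic function outside a set of logarithmic capacity zero. By (19), that function is not identically $-\infty$. It can therefore equal $-\infty$ only on a set of capacity zero (see Ref. [14], Secs. 3.4 and 3.5, for both facts). Hence:

*The radius $R(P)$ is finite for all $|P|<\sqrt2$ outside a set of logarithmic capacity zero, and in particular for almost every $P$.*

The argument gives no numerical value of $\delta_0$, and it does not exclude that $P=0$ is exceptional. At rest, the sequence $\lambda_n^{-1/n}=1,\ 4.06,\ 4.91,\ 5.07$ of Ref. [4] continues with $\lambda_5^{-1/5}\approx5.1$. This is compatible with $R(0)\sim5$ but does not prove it.

## IV. Conclusion

Ordering the phonons in space removes all integrals from the PT of the one-dimensional optical polaron and sums all pairings together. With this technique the energy and the effective mass have each been advanced by one power of $\alpha$. Near the emission threshold the radius of convergence, the nearest singularity and the large-order coefficients have been derived from the full series. The radius is finite at almost every momentum, while its value at rest remains open.

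## Tables

**Table I.** The terms of Eq. (13) at $z=t=0$, in units of $10^{-7}$, with $W=-\partial_tV$. A star marks a set or a path that is counted twice, because reversing the vertex order gives an equal contribution.

```
h = 1234321                         h = 1232321
L            V       DV       W     L            V       DV       W
1278   3375106  2759012  131185     1278   3232233  2879126  125631
1268*  1695407  1418675   54686     1268*  1164459  1035599   37560
1258*  1228087   985514   36375     1248*  1904009  1680116   61415
1368   1130174   963275   27785     1368    495021   437504   12170
1358*   859475   723142   18371     1348*  2546374  2459925   53481
1458   1608804  1407234   25068     1458    640642   502850   37265
1256   1309121   686282  225462     1246    920021   570000  127351
1257*   874905   543899  127768     1247*  1313698   921810  195382
1267*  1969353  1190400  415430     1267*  1321100   878818  265333
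1357    668423   445730   98976     1347   1825331  1401789  292806
1367*  1212614   816010  204330     1367*   534261   368115   88778
1467    950191   607370  176696     1567   3337484  2464394  855500
sum   24721499 18224180 2399091     sum   28018535 22944430 2854620

h = 1232121*                        h = 1212121
1248   1484169  1590770   47873     1238*  7928932 11338835  251263
1258   2285534  2607233   88835     1458   3964466  5669417  125631
1348   1956403  2235048   41090     1348*   857864   961941   73593
1358   1091556  1236660   35209     1368    961941  1083108   82521
1468    546681   499051   40080     1235   4895924  4880365 1267408
1568   1116561  1055087   95786     1237*  3002525  3142315  724388
1678   7297325  8835510  231247     1347    400472   351167   84328
1245   2696504  2114439  587215     1457*  1893398  2201163  309614
1247    624254   468404  120488     1567   1841360  2017563  412925
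1257   1035534   868642  192911     sum   39429602 49290128 4690529
1345   4042285  3507138 1041285
1347    854981   703733  158016
1357    498017   409033   95663
1467   1110664  1074398  153691
1567   2479014  2274249  594802
sum   29119483 29479395 3524189
```

**Table II.** The sums (14) at $z=0$. Starred paths are counted twice.

| $h$ | $Q_h$ | $h$ | $Q_h$ |
|---|---|---|---|
| 123454321 | 9.671075 | 121212121 | 18.551216 |
| 123434321 | 10.514010 | 123432321* | 10.262980 |
| 123232321 | 11.964507 | 123432121* | 10.593984 |
| 123212321 | 9.899514 | 123232121* | 12.158257 |
| 121232121 | 13.177505 | 123212121* | 13.349136 |

**Table III.** The values $10^7\,\Phi(L)$ for $n=5$ at $z=p=0$. Emissions are numbered 1–5 from the beginning of the path, and absorptions 1–5 from its end. Rows give the pair of emissions and columns the pair of absorptions, both in the order 12, 13, 14, 15, 23, 24, 25, 34, 35, 45. For unstarred paths the matrix is symmetric, and each row starts on the diagonal.

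```
123454321
4571068 2183112 1898582 1705561 2221329 1156045 1043280 1646596 866674 1329123
1376276 1236598 1137907 1268964 805869 740214 1001007 630208 841901
1116455 1031095 1128279 736229 678312 898405 580342 760655
1886610 1028978 685350 1192636 824788 1003678 1643702
1328135 782843 717066 1052418 617524 886415
542185 504571 650491 444314 566070
858416 599632 748570 1120307
854753 523558 731907
660514 954221
1833015

123434321
4571068 2183112 1898582 1898582 2221329 1156045 1156045 1646596 958751 842559
1376276 1236598 1236598 1268964 805869 805869 1001007 686474 614467
1116455 2216878 1128279 736229 1389285 898405 1164944 1031337
704416 1128279 1389285 504471 2138227 437881 1056624
1328135 782843 782843 1052418 673069 604316
542185 990268 650491 860539 778379
368583 1396644 322248 734390
854753 1173396 1037200
282505 631055
1666667

123232321
4571068 2183112 2183112 2183112 2221329 1320519 1320519 1092606 1092606 1092606
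1376276 1376276 2766771 1268964 899203 1709963 766563 1426348 1426348
2766771 882784 1268964 1709963 612100 1426348 525730 1434386
581683 3126542 612100 433741 1434386 852703 0
1328135 875133 1906090 750748 1568486 1568486
1201984 433741 1039651 375374 959259
323427 959259 635833 0
910331 814413 2500000
1250000 0
0

123212321
4571068 2183112 2677670 2183112 2221329 1601886 1320519 1320519 1092606 2221329
1376276 1605606 2766771 1268964 1053482 1709963 899203 1426348 3126542
1213203 706403 1498506 800943 499502 677785 433741 0
581683 3126542 526741 433741 1035534 852703 0
1328135 1023606 1906090 875133 1568486 4601707
540971 372462 461261 323427 0
323427 732233 635833 0
394346 635833 0
1250000 0
0

121232121
4571068 2677670 2183112 7928932 1601886 1320519 3786797 2221329 3786797 2927731
1893398 1605606 1213203 1213203 1026243 800943 1498506 800943 677785
2766771 706403 1053482 1709963 526741 3126542 526741 1035534
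857864 2322330 1205905 1464466 0 0 0
857864 744924 1464466 1023606 1464466 1222630
1201984 899203 1906090 899203 1767767
2500000 0 0 0
4601707 0 0
0 0
0

121212121
4571068 2677670 2677670 7928932 1601886 1601886 3786797 1601886 3786797 3786797
1893398 3964466 1213203 1213203 2387961 800943 2387961 800943 2322330
1213203 857864 2387961 800943 606602 2322330 1464466 0
857864 2322330 1464466 1464466 0 0 0
857864 1642136 1464466 1642136 1464466 5000000
540971 1035534 1464466 2500000 0
2500000 0 0 0
5000000 0 0
0 0
0

123432321*
4571068 2183112 2183112 1898582 2221329 1320519 1156045 1092606 958751 1646596
2183112 1376276 1376276 1236598 1268964 899203 805869 766563 686474 1001007
1898582 1236598 1236598 2216878 1128279 818224 1389285 701279 1164944 2138227
2183112 2766771 882784 509675 3126542 612100 380048 1434386 747146 0
2221329 1268964 1268964 1128279 1328135 875133 782843 750748 673069 1052418
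1156045 805869 805869 1389285 782843 593703 990268 522921 860539 1396644
1320519 1709963 612100 392402 1906090 433741 292602 959259 575233 0
1646596 1001007 1001007 2138227 1052418 720743 1396644 626993 1173396 2610506
1092606 1426348 525730 350640 1568486 375374 261460 814413 514012 0
958751 1258444 471643 696229 1369090 338411 519155 725378 1020621 0

123432121*
4571068 2677670 2183112 1898582 1601886 1320519 1156045 2221329 1156045 1646596
2183112 1605606 1376276 1236598 1053482 899203 805869 1268964 805869 1001007
1898582 1432458 1236598 2216878 953077 818224 1389285 1128279 1389285 2138227
7928932 1213203 706403 618956 2322330 1205905 1056624 0 0 0
2221329 1498506 1268964 1128279 1023606 875133 782843 1328135 782843 1052418
1156045 914207 805869 1389285 673927 593703 990268 782843 990268 1396644
3786797 800943 526741 476539 1464466 899203 813502 0 0 0
1646596 1164319 1001007 2138227 831144 720743 1396644 1052418 1396644 2610506
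2927731 677785 465462 425821 1222630 794593 726922 0 0 0
2465989 602599 425821 845510 1078217 726922 1443376 0 0 0

123232121*
4571068 2677670 2183112 2183112 1601886 1320519 1320519 2221329 1320519 1092606
2183112 1605606 1376276 2766771 1053482 899203 1709963 1268964 1709963 1426348
2183112 1605606 2766771 882784 1053482 1709963 612100 3126542 612100 1434386
7928932 1213203 706403 706403 2322330 1205905 1205905 0 0 0
2221329 1498506 1268964 3126542 1023606 875133 1906090 1328135 1906090 1568486
1320519 1026243 1709963 612100 744924 1201984 433741 1906090 433741 959259
3786797 800943 526741 526741 1464466 899203 899203 0 0 0
1092606 867483 1426348 1434386 646853 1039651 959259 1568486 959259 2500000
2927731 677785 465462 1035534 1222630 794593 1767767 0 0 0
2927731 677785 1035534 0 1222630 1767767 0 0 0 0

123212121*
4571068 2677670 2677670 2183112 1601886 1601886 1320519 1601886 1320519 2221329
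2183112 1605606 1605606 2766771 1053482 1053482 1709963 1053482 1709963 3126542
2677670 3964466 1213203 706403 2387961 800943 499502 2322330 1205905 0
7928932 1213203 857864 706403 2322330 1464466 1205905 0 0 0
2221329 1498506 1498506 3126542 1023606 1023606 1906090 1023606 1906090 4601707
1601886 2387961 800943 526741 1642136 540971 372462 1464466 899203 0
3786797 800943 606602 526741 1464466 1035534 899203 0 0 0
1320519 1975045 677785 1035534 1411006 461261 732233 1222630 1767767 0
2927731 677785 526741 1035534 1222630 899203 1767767 0 0 0
3786797 2322330 0 0 5000000 0 0 0 0 0
```
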